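\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{A short proof of the lower bounds for disjoint geodesics\\ in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider i.i.d.\ first-passage percolation on $\Z^d$, $d\ge 2$, when the edges of zero passage time are subcritical.
Durieu, Gou\'er\'e and Jacquet proved polynomial lower bounds for the probability of finding two disjoint geodesics with neighbouring endpoints and, for certain integer-valued times, with the same endpoints.
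We give a shorter proof of their four bounds, with the same assumptions and exponents.
An edge count replaces the shape theorem in the proof of coexistence, and one rounding argument replaces all the modification arguments.
We quote only two facts: exponential decay in subcritical percolation and the connectedness of exterior boundaries in $\Z^d$.
\end{abstract}

\section{Introduction}

\subsection{First-passage percolation}

Fix $d\ge 2$ and write $x\sim y$ when $x$ and $y$ are nearest neighbours in $\Z^d$.
The edges carry independent passage times $\tau(e)$, all distributed as a random variable $\tau$ with values in $[0,+\infty)$.
The time $\tau(\pi)$ of a path $\pi$ is the sum of the times of its edges, and $T(x,y)$ is the infimum of $\tau(\pi)$ over the paths from $x$ to $y$.
The paths achieving this infimum are the geodesics from $x$ to $y$; they form a set $\Gamma(x,y)$.
See \cite{50,Kesten} for background.

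Our standing assumption is
\begin{equation}\label{e:subcritical}
\P[\tau=0]<p_c(\Z^d),
\end{equation}
where $p_c(\Z^d)$ is the critical parameter of bond percolation.
No moment condition is imposed.
Under \eqref{e:subcritical} geodesics exist almost surely; the reason is recalled in Appendix \ref{s:shell}.

\subsection{Further notations}

The canonical basis is $(e_1,\dots,e_d)$ and $\|\cdot\|$ is the supremum norm.
We put
\[
\Lambda_n=[-n,n]^d,\qquad S_n=\{x\in\Z^d:\|x\|=n\},\qquad I_k=\{0,e_1,\dots,ke_1\}.
\]
The intersection of two paths is the intersection of their vertex sets, and $T(x,A)=\inf_{a\in A}T(x,a)$.
Vertices $x,y$ with $\|x-y\|=1$ are called $*$-neighbours, which defines $*$-paths and $*$-connected sets.
Without the star, these words refer to the relation $\sim$.

\subsection{Main results}

We prove the following two theorems, which are the main results of Durieu, Gou\'er\'e and Jacquet \cite{DGJ}.
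The first concerns neighbouring endpoints.

\begin{theorem}\label{t:neighbor}
Under \eqref{e:subcritical}, there is $C>0$, depending only on $d$ and the law of $\tau$, such that for every $n\ge1$:
\begin{enumerate}
\item $\P\big[\exists\,\gamma\in\Gamma(0,ne_1),\ \exists\,\gamma'\in\Gamma(e_2,ne_1+e_2):\ \gamma\cap\gamma'=\emptyset\big]\ge Cn^{-2d}$;
\item for some neighbours $y,y'\in S_n$,
$\P\big[\exists\,\gamma\in\Gamma(0,y),\ \exists\,\gamma'\in\Gamma(e_2,y'):\ \gamma\cap\gamma'=\emptyset\big]\ge Cn^{-(d-1)}$.
\end{enumerate}
\end{theorem}

The second concerns equal endpoints.

\begin{theorem}\label{t:same}
Suppose that \eqref{e:subcritical} holds and that, for some integer $S\ge1$,
\begin{equation}\label{e:support}
\text{the law of $\tau$ has support }\{0,1,\dots,S\}.
\end{equation}
There is $C>0$, depending only on $d$ and the law of $\tau$, such that for every $n\ge1$:
\begin{enumerate}
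\item $\P\big[\exists\,\gamma,\gamma'\in\Gamma(0,ne_1):\ \gamma\cap\gamma'=\{0,ne_1\}\big]\ge Cn^{-2d}$;
\item for some $u\in S_n$,
$\P\big[\exists\,\gamma,\gamma'\in\Gamma(0,u):\ \gamma\cap\gamma'=\{0,u\}\big]\ge Cn^{-(d-1)}$.
\end{enumerate}
\end{theorem}

\subsection{Comments}

\paragraph{Comments on the proofs.}
We keep the following ideas from \cite{DGJ}.
Item 1 comes from averaging along a line and reflecting in a hyperplane.
Item 2 comes from locating on $S_n$ the interface between two competing sources.
Ties are created by resetting the edges at the two ends.
The simplification lies in three places.
\begin{itemize}
\item \emph{Coexistence.}
In \cite{DGJ} it is obtained by running Hoffman's argument \cite{Hoffman2} on the regularized times of Cerf and Th\'eret \cite{CT}, with an $L^1$ form of their shape theorem.
We sum a deterministic identity along a path of bounded edge times and count the non-zero terms (Proposition \ref{p:coex}).
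Only this count is averaged, so passage times never need to be integrable and no time constant appears.
The conclusion is weaker than the coexistence theorem of \cite{DGJ}, which is stated along an axis, but it suffices.
\item \emph{Ties.}
Theorem \ref{t:same} takes four modification arguments in \cite{DGJ}, one of them to repair a parity defect for odd $n$.
We certify both geodesics by a single Lipschitz function.
One modification then serves both items, and the parity defect disappears on taking the integer part of this function (Lemma \ref{l:potential}).
The two theorems are thus proved together.
\item \emph{Large passage times.}
One Peierls estimate (Lemma \ref{l:shell}) provides the path used for coexistence.
It also confines the geodesics in Item 1, for which \cite{DGJ} uses results of \cite{AP,ADH}.
\end{itemize}

\paragraph{Results used without proof.}
There are two, and both are used only in Appendix \ref{s:shell}.
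\begin{enumerate}
\item[(A)] (Menshikov \cite{Menshikov}, Aizenman and Barsky \cite{AB}; see \cite[Theorem 1.1]{DCT}.)
For Bernoulli bond percolation with parameter $p<p_c(\Z^d)$, there is $c>0$ such that, for all $m\ge1$, an open path joins $0$ to $S_m$ with probability at most $e^{-cm}$.
\item[(B)] (Kesten \cite[Lemma 2.23]{Kesten}; see Tim\'ar \cite{Timar} for an elementary proof.)
Let $\cC\subset\Z^d$ be finite and $*$-connected.
Its \emph{exterior boundary} is the set of vertices outside $\cC$ which have a $*$-neighbour in $\cC$ and are joined to infinity by a path avoiding $\cC$.
This set is connected.
\end{enumerate}

\paragraph{Related results.}
Coexistence was first proved by H\"aggstr\"om and Pemantle \cite{HP} for exponential times in the plane, and then in general settings by Garet and Marchand \cite{GM} and Hoffman \cite{Hoffman1}.
The idea of telescoping differences of passage times is taken from \cite{GM,Hoffman1,Hoffman2}.
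Shells of good vertices go back to Cox and Durrett \cite{CD} and Kesten \cite{Kesten}.
We build one around a segment, in the spirit of \cite{AP}.
Certifying shortest paths by a Lipschitz function is classical linear programming duality.
For polynomial upper bounds in the plane, under further assumptions, see Dembin, Elboim and Peled \cite{DEP}.

\section{Some preliminary results}

\subsection{One event for both theorems}

A \emph{potential} is a function $h:\Z^d\to\R$ such that $|h(x)-h(y)|\le\tau(x,y)$ whenever $x\sim y$.
Every path $\pi$ from $x$ to $y$ then satisfies $\tau(\pi)\ge h(y)-h(x)$.
Call $\pi$ \emph{tight} if equality holds.
Tight paths are geodesics, and a concatenation of tight paths is tight.

Let $y\sim y'$ be non-zero vertices and let $u\in\{y,y'\}$.
We denote by $D(y,y',u)$ the event\footnote{It is measurable. For fixed $\gamma$ and $\gamma'$, the condition is closed under pointwise limits of the edge times: normalize $h(0)=0$ and extract a convergent subsequence of potentials.}
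that there are a potential $h$ and disjoint tight paths, $\gamma$ from $0$ to $y$ and $\gamma'$ from $e_2$ to $y'$, with
\begin{equation}\label{e:order}
h(0)\le h(e_2)\qquad\text{and}\qquad h(u)=\max\big(h(y),h(y')\big).
\end{equation}
On this event $\gamma$ and $\gamma'$ are disjoint geodesics, as required in Theorem \ref{t:neighbor}.
The next lemma shows that the same event serves for Theorem \ref{t:same}.

\begin{lemma}\label{l:potential}
Assume \eqref{e:support} and let $p=\min_{0\le j\le S}\P[\tau=j]>0$. Then
\[
\P\big[\exists\,\gamma,\gamma'\in\Gamma(0,u):\ \gamma\cap\gamma'=\{0,u\}\big]\ge p^2\,\P[D(y,y',u)].
\]
\end{lemma}

\begin{proof}
Take $h,\gamma,\gamma'$ as in the definition of $D(y,y',u)$, and let $v$ be the element of $\{y,y'\}$ other than $u$.
Since the edge times are integers, $\lfloor h\rfloor$ is again a potential for which $\gamma$ and $\gamma'$ are tight and \eqref{e:order} holds.
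So we may take $h$ integer-valued.

The edges $\{0,e_2\}$ and $\{v,u\}$ are distinct.
Each joins $\gamma$ to $\gamma'$, so neither is used by these paths.
Reset their times to $h(e_2)-h(0)$ and $h(u)-h(v)$ respectively.
These integers are non-negative and at most the old times, so they lie in $\{0,\dots,S\}$.
For the new times, $h$ is still a potential, and $\gamma$, $\gamma'$, $(0,e_2)$ and $(v,u)$ are all tight.
Put the step $(0,e_2)$ in front of $\gamma'$, and add the step $(v,u)$ to the path which ends at $v$.
We obtain two tight paths from $0$ to $u$ which meet only at $0$ and $u$.

Hence, on $D(y,y',u)$, the event of the lemma has conditional probability at least $p^2$ given the times of all the other edges.
\end{proof}

\subsection{A shell around a segment}

The following lemma is proved in Appendix \ref{s:shell}.

\begin{lemma}\label{l:shell}
Assume \eqref{e:subcritical}.
There exist constants $\alpha,K,M>0$, random sets $(N(x))_{x\in\Z^d}$ and events $(F_k)_{k\ge1}$ as follows.
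The sets $N(x)$ are translation-covariant functions of the edge times, $\E|N(0)|<\infty$, and $k\,\P[F_k^c]\to0$.
On $F_k$ there is a connected set $W\subset\Lambda_{4k}\cap\Z^d$ such that:
\begin{enumerate}
\item[(a)] $|W|\le Kk$, $W\subset\bigcup_{x\in I_k}N(x)$, and every edge with an endpoint in $W$ has time at most $M$;
\item[(b)] $W$ meets every path from $0$ to $\Z^d\setminus\Lambda_{4k}$, and contains points $-ie_1$ and $je_1$ with $i\ge1$ and $j>k$;
\item[(c)] $T(w,z)\ge\alpha\|z-w\|$ for all $w\in W$ and $z\in\Z^d$ with $\|z-w\|\ge k$.
\end{enumerate}
\end{lemma}

\section{Proof of Item 1 of Theorems \ref{t:neighbor} and \ref{t:same}}

By Lemma \ref{l:potential}, it is enough to prove under \eqref{e:subcritical} that
\begin{equation}\label{e:goal1}
\P[D(ne_1,ne_1+e_2,ne_1)]\ge Cn^{-2d}\qquad\text{for all }n\ge1.
\end{equation}

\subsection{Geodesics to a hyperplane}

Let $H=\{x\in\R^d:x_1=n/2\}$.
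We regard each edge as a segment travelled at constant speed.
Thus, for odd $n$, a path reaches $H$ at the midpoint of an edge and pays half the time of that edge.
An \emph{$H$-geodesic} from $x\in\Z^d$ is a path from $x$, stopped at its first visit to $H$, whose time is the minimal one, $T(x,H)$.
The endpoints of these paths form a non-empty set $\End(x)\subset\{n/2\}\times\Z^{d-1}$.
Two $H$-geodesics are called disjoint if they share neither a vertex nor their endpoint.

\begin{lemma}\label{l:confined}
There is an integer $R\ge1$ such that, for all $k\ge n\ge1$, $\End(0)\subset\Lambda_{Rk}$ on $F_k$.
\end{lemma}

\begin{proof}
Let $z$ be the last vertex of $\Z^d$ on an $H$-geodesic from $0$, and suppose $\|z\|>5k$.
By (b), the path visits some $w\in W$ before $z$, and $\|z-w\|\ge k$.
The connected set $W$ contains $w$, with $w_1\le n/2$, and $je_1$, with $j>n$.
So (a) gives $T(w,H)\le MKk$.
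The part of the path after $w$ has time $T(w,H)$, and (c) yields
\[
\alpha\|z-w\|\le T(w,z)\le T(w,H)\le MKk.
\]
Therefore any integer $R\ge 6+MK/\alpha$ works.
\end{proof}

Fix $k_0\ge1$ such that $\P[F_k^c]\le 1/(48Rk)$ for all $k\ge k_0$, and set $k=\max(n,k_0)$.
Let $G$ be the event that $T(0,H)\ge T(e_2,H)$ and that there are disjoint $H$-geodesics from $0$ and from $e_2$, ending in $\Lambda_{Rk}$ and in $e_2+\Lambda_{Rk}$ respectively.

\begin{prop}\label{p:half}
We have $\P[G]\ge 1/(24Rk)$.
\end{prop}

\begin{proof}
By Lemma \ref{l:confined} and translation invariance, $\End(0)$ and $\End(3Rke_2)$ lie in disjoint cubes with probability at least $1-2\P[F_k^c]\ge1/2$.
In that case $\End(ie_2)\ne\End((i+1)e_2)$ for some $0\le i<3Rk$.
Hence $\P[\End(0)\ne\End(e_2)]\ge1/(6Rk)$, and the symmetry $x_2\mapsto1-x_2$ gives
\begin{equation}\label{e:differ}
\P\big[\End(0)\ne\End(e_2)\text{ and }T(0,H)\ge T(e_2,H)\big]\ge\frac1{12Rk}.
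\end{equation}

If two $H$-geodesics meet at $w$, their parts after $w$ both have time $T(w,H)$ and can be exchanged.
So an $H$-geodesic from $0$ ending outside $\End(e_2)$ is disjoint from every $H$-geodesic from $e_2$, and likewise with $0$ and $e_2$ swapped.
Thus $G$ occurs on the event in \eqref{e:differ}, provided that $\End(0)\subset\Lambda_{Rk}$ and $\End(e_2)\subset e_2+\Lambda_{Rk}$.
This proviso fails with probability at most $2\P[F_k^c]\le1/(24Rk)$.
\end{proof}

\subsection{Proof of \eqref{e:goal1}}

The two endpoints in the definition of $G$ form one of at most $L=(2Rk+1)^{2(d-1)}$ pairs.
Order these pairs, and let $G_v$ be the event that $G$ occurs and that $v$ is the first pair realizing it.
The events $G_v$ partition $G$.
Let $\overline G_v$ be the event that $G_v$ holds for the edge times reflected in $H$.

The event $G_v$ depends only on the edges whose midpoint satisfies $x_1\le n/2$.
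Let $\cF$ be generated by the times of the edges with midpoint in $H$; the reflection fixes each of these edges.
Given $\cF$, the events $G_v$ and $\overline G_v$ are therefore independent and equally likely.
The Jensen and Cauchy--Schwarz inequalities give
\begin{equation}\label{e:reflection}
\P\Big[\bigcup_v\big(G_v\cap\overline G_v\big)\Big]
=\sum_v\E\big[\P[G_v\mid\cF]^2\big]
\ge\sum_v\P[G_v]^2
\ge\frac{\P[G]^2}{L}.
\end{equation}
By Proposition \ref{p:half} and $k\le k_0n$, the right-hand side is at least $Cn^{-2d}$.

It remains to check that $G_v\cap\overline G_v$ implies $D(ne_1,ne_1+e_2,ne_1)$.
Take the signed distance to $H$:
\[
h(x)=\begin{cases}-T(x,H)&\text{if }x_1\le n/2,\\ \phantom{-}T(x,H)&\text{if }x_1\ge n/2.\end{cases}
\]
This is a potential.
On each side of $H$ this follows from the triangle inequality, and for an edge $\{x,y\}$ with endpoints strictly on opposite sides we have $T(x,H)+T(y,H)\le\tau(x,y)$.

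On $G_v\cap\overline G_v$, glue the four $H$-geodesics at the two points of $v$.
We get two disjoint paths, one from $0$ to $ne_1$ and one from $e_2$ to $ne_1+e_2$.
The first has time $T(0,H)+T(ne_1,H)=h(ne_1)-h(0)$, so it is tight, and so is the second for the same reason.
Finally, $G_v$ gives $h(0)\le h(e_2)$ and $\overline G_v$ gives $h(ne_1)\ge h(ne_1+e_2)$, which is \eqref{e:order}.
\qed

\section{Proof of Item 2 of Theorems \ref{t:neighbor} and \ref{t:same}}

By Lemma \ref{l:potential}, it is enough to prove under \eqref{e:subcritical} that
\begin{equation}\label{e:goal2}
\max_{\substack{y,y'\in S_n,\ y\sim y'\\ u\in\{y,y'\}}}\P[D(y,y',u)]\ge Cn^{-(d-1)}\qquad\text{for all }n\ge1.
\end{equation}

\subsection{Coexistence by counting edges}

Set $B_z(x,x')=T(x,z)-T(x',z)$.
For an edge $e=\{x,x'\}$, let $\rho(e)$ be the least integer $r\ge0$ such that $z\mapsto B_z(x,x')$ is constant on the vertices at $\|\cdot\|$-distance more than $r$ from both $x$ and $x'$.
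If there is no such $r$, put $\rho(e)=\infty$.

\begin{prop}\label{p:coex}
Under \eqref{e:subcritical}, $\P[\rho(e)=\infty]>0$ for every edge $e$.
\end{prop}

\begin{proof}
Fix $r\ge0$.
Let $Z_r(x)$ be the number of edges $e$ which have an endpoint in $N(x)$ and satisfy $\rho(e)>r$.
On $F_k$, property (b) provides $z,z'\in W$ with $\|z-z'\|\ge k$.
Join them by a self-avoiding path $z=x_0,\dots,x_m=z'$ in $W$.
Telescoping and (c) give
\begin{equation}\label{e:telescope}
\sum_{i=1}^m\Big(B_z(x_i,x_{i-1})-B_{z'}(x_i,x_{i-1})\Big)=2\,T(z,z')\ge2\alpha k.
\end{equation}
By (a), each term is at most $2M$, so at least $\alpha k/M$ terms are non-zero.
A non-zero term comes from an edge $e$ with $\rho(e)>r$, or from one of the at most $4(2r+1)^d$ edges of the path with an endpoint within distance $r$ of $z$ or $z'$.
As $W\subset\bigcup_{x\in I_k}N(x)$, we obtain
\[
\sum_{x\in I_k}Z_r(x)\ge\frac{\alpha k}{M}-4(2r+1)^d\qquad\text{on }F_k.
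\]
Take expectations, divide by $k$ and let $k\to\infty$.
By stationarity, $\E[Z_r(0)]\ge\alpha/M$.

Now let $r\to\infty$.
Since $Z_r(0)\le2d|N(0)|$, dominated convergence shows that the expected number of edges which touch $N(0)$ and satisfy $\rho(e)=\infty$ is at least $\alpha/M$.
So $\P[\rho(e)=\infty]>0$ for some edge, and hence for every edge by symmetry.
\end{proof}

\subsection{Proof of \eqref{e:goal2}}

Write $B(z)=B_z(0,e_2)$.
If $\rho(\{0,e_2\})=\infty$, then $B$ is non-zero at infinitely many vertices.
The symmetry exchanging $0$ and $e_2$ changes the sign of $B$.
By Proposition \ref{p:coex}, the event
\[
A=\big\{\rho(\{0,e_2\})=\infty\text{ and }B(z)>0\text{ for infinitely many }z\big\}
\]
therefore has positive probability.
Assume that it occurs and let $n\ge1$.

For $x\in\{0,e_2\}$ and $z\notin\Lambda_n$, we have $T(x,z)=\min_{s\in S_n}\big(T(x,s)+T(s,z)\big)$.
Consequently
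\[
\min_{S_n}B\le B(z)\le\max_{S_n}B\qquad\text{for all }z\notin\Lambda_n.
\]
So $B$ is not constant on $S_n$, and $b=\max_{S_n}B$ is positive.
As $S_n$ is connected, it contains neighbours $y,y'$ with $B(y)<B(y')=b$.

Choose $\gamma\in\Gamma(0,y)$ and $\gamma'\in\Gamma(e_2,y')$.
They are disjoint.
Otherwise, exchanging their parts after a common vertex would give $T(0,y')+T(e_2,y)\le T(0,y)+T(e_2,y')$, that is, $B(y')\le B(y)$.
Define
\[
h(z)=\min\big(T(0,z),\ b+T(e_2,z)\big).
\]
This is a potential, being the minimum of two potentials.
From $0<b\le T(0,e_2)$ and the choice of $y,y'$ we get
\[
h(0)=0,\qquad h(e_2)=b,\qquad h(y)=T(0,y),\qquad h(y')=b+T(e_2,y').
\]
Thus $\gamma$ and $\gamma'$ are tight and $h(0)\le h(e_2)$.
Hence $D(y,y',u)$ occurs, where $u\in\{y,y'\}$ maximizes $h$.

We have covered $A$, which does not depend on $n$, by at most $4d|S_n|\le 8d^2(3n)^{d-1}$ events $D(y,y',u)$.
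The union bound gives \eqref{e:goal2}.
\qed

\appendix

\section{Proof of Lemma \ref{l:shell}}\label{s:shell}

\paragraph{Linear growth.}
We first show that, for some $\alpha,c'>0$,
\begin{equation}\label{e:linear}
\P[T(0,S_m)<\alpha m]\le e^{-c'm}\qquad\text{for all }m\ge1.
\end{equation}
This is a weak form of \cite[Proposition 5.8]{Kesten}, which we derive by the sprinkling method of \cite{ACCFR}.
By \eqref{e:subcritical}, there are $\delta,\eta>0$ with $\P[\tau\le\delta]+\eta<p_c(\Z^d)$.
Mark each edge independently with probability $\eta$, and call it open if it is marked or has time at most $\delta$.
The open edges form a subcritical Bernoulli percolation.

If $T(0,S_m)<\alpha m$, some path from $0$ to $S_m$ has at most $\alpha m/\delta$ edges of time larger than $\delta$.
Given the times, this path is open with probability at least $\eta^{\alpha m/\delta}$.
By (A), the left-hand side of \eqref{e:linear} is at most $\eta^{-\alpha m/\delta}e^{-cm}$, and it suffices to take $\alpha$ small.

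By \eqref{e:linear} and the Borel--Cantelli lemma, almost surely $T(x,x+S_m)\to\infty$ for every $x$.
The infima defining $T(x,y)$ and $T(x,H)$ can then be restricted to finitely many self-avoiding paths, so geodesics and $H$-geodesics exist.

\paragraph{Clusters of slow vertices.}
Call a vertex \emph{slow} if some edge containing it has time larger than $M$.
Choose $M>0$ so that $q=\P[0\text{ is slow}]$ satisfies $9^dq^{1/4}\le e^{-1}$.
Let $\cC(x)$ consist of $x$ and of the vertices reached from $x$ by a $*$-path whose vertices after the first are all slow.
Put
\[
N(x)=\cC(x)+\{-1,0,1\}^d,\qquad \cC_k=\bigcup_{x\in I_k}\cC(x).
\]
We claim that
\begin{equation}\label{e:peierls}
\P[|\cC_k|\ge m]\le e^{-m}\qquad\text{for all integers $k\ge0$ and $m\ge2(k+1)$}.
\end{equation}
If $|\cC_k|\ge m$, then adding $*$-neighbours to $I_k$ one at a time produces a $*$-connected set $Y$ with $I_k\subset Y\subset\cC_k$ and $|Y|=m$.
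All the vertices of $Y\setminus I_k$ are slow.
There are at most $9^{dm}$ possible sets $Y$, since each is the range of a $*$-path from $0$ with fewer than $2m$ steps (walk around a spanning tree).
For a fixed $Y$, at least $m/4$ vertices of $Y\setminus I_k$ have coordinate sums of the same parity.
They share no edge, so they are all slow with probability at most $q^{m/4}$.
This proves \eqref{e:peierls}.
The case $k=0$ gives $\E|N(0)|<\infty$.

\paragraph{The shell.}
For $k\ge1$ let
\[
F_k=\{|\cC_k|<4k\}\cap\{T(w,w+S_m)\ge\alpha m\text{ for all }w\in\Lambda_{4k}\cap\Z^d\text{ and }m\ge k\}.
\]
By \eqref{e:linear} and \eqref{e:peierls}, $\P[F_k^c]\le e^{-4k}+(8k+1)^d\sum_{m\ge k}e^{-c'm}=o(1/k)$.

On $F_k$, let $W$ be the exterior boundary of the $*$-connected set $\cC_k$.
It is connected by (B).
Since $0\in\cC_k$ and $|\cC_k|<4k$, both $\cC_k$ and $W$ lie in $\Lambda_{4k}$, and (c) follows from the definition of $F_k$.
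Every vertex of $W$ is a $*$-neighbour of a vertex of $\cC_k$, and it is not slow, for otherwise it would belong to $\cC_k$.
This gives (a) with $K=4\cdot3^d$.
Finally, on any path from $0$ to $\Z^d\setminus\Lambda_{4k}$, the vertex following the last visit to $\cC_k$ belongs to $W$.
Applying this also to the two halves of the first axis, and using $I_k\subset\cC_k$, we get (b).
\qed

\end{document}
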